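# Foretelling where a catastrophe starts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system loaded slowly through a saddle-node bifurcation announces its jump by a change in its fluctuations. We ask how much can be read from them when the system is extended in space, like a fault, and the noise selects the place where the jump starts. We prove that the correlation of the linear response grows monotonically up to the jump, at every lag and wavenumber. We also prove that the time and place of the nonlinear jump are set by the maximum of one Airy-weighted linear functional of the noise. This lets us solve the forecasting problem. On a fault of $V$ cells with noise amplitude $\epsilon$, the smallest alarm region that catches the starting point has $V^{1-\rho+o(1)}$ cells, where $\rho$ is an explicit function of the lead time. This holds whenever $\epsilon^2\ln V\to0$, whereas the precursor phase is never reached if $\epsilon^2\ln V\to\infty$. For slightly weaker noise we obtain the optimal probability of success in closed form. It is attained by smoothing a single snapshot.

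## I. Statement of the problem

A rupture on a fault, like the collapse of an ecosystem, begins at one place after a long period of slow loading. A useful warning has to say where this place is, as well as when the event will occur. Pomeau and Le Berre [1] described the timing with one damped variable swept through a saddle-node at a small rate $a$. They computed its linear response to noise, and found numerically that the correlation time grows and the spectrum narrows during a precursor phase of duration $t_0\sim a^{-1/3}$.

The one-variable problem has since been studied in detail [2–4], and its Riccati equation also underlies the Tracy–Widom laws [5]. In extended systems, spatial correlation is a known indicator [6], and scaling laws have been derived for linearized fluctuations [7]. Nonlinear sample paths have been controlled near avoided bifurcations on a fixed circle [8]. The linear stage is also known to select the domains formed in a dynamic pitchfork [9]. For deterministic heat equations with large or small diffusion, blow-up has been located near the maxima of a function computed from the data [10]. To our knowledge, none of these works determines how well the starting point of a noisy jump can be forecast.

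We give each point of the fault the normal form of [1] and couple neighbours by diffusion. Taking $t_0$ as the unit of time, and the distance diffused during $t_0$ as the unit of length, we have

$$\partial_tu=\Delta u+u^2+t+\epsilon\,\zeta(x,t).\tag{1}$$

The position $x$ lies on a torus of integer side $L$ and dimension $1\le d\le5$, divided into $V=L^d$ unit cells. The noise is $\zeta=\chi*\xi$, where $\xi$ is space-time white noise. The kernel $\chi$ is either a smooth probability density of compact support or, if $d=1$, the Dirac mass.

Without noise, the solution that comes from the stable branch is

$$U(t)=-\frac{y'(t)}{y(t)},\qquad y(t)=\frac{\mathrm{Ai}(-t)}{\mathrm{Ai}'(-t_c)},\tag{2}$$

where $t_c\approx2.338$ is the first zero of $y$. With $\tau=t_c-t$, one has $y=\tau+O(\tau^3)$ and $U=1/\tau+O(\tau)$. We start from $u=U(t_i)$ at a fixed time $t_i\le0$, and put

$$P_t=e^{t\Delta},\qquad Z(t)=\epsilon\int_{t_i}^tP_{t-r}\zeta(r)\,dr,\qquad v=u-Z.\tag{3}$$

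Equation (1) means that $\partial_tv-\Delta v=(v+Z)^2+t$ in integral form. This makes sense for any continuous $Z$ vanishing at $t_i$.

The jump is the blow-up of $u$, at a time $T$. We call *hypocentres* the points near which $u$ is unbounded as $t\to T$, and denote their set by $\Sigma$. Throughout, $\|\cdot\|$ is the supremum over $x$, and $C$ and $b$ are positive constants independent of $L$ and $\epsilon$.

### A. Linear response and its growing correlation

The fluctuation $W=y^2(u-U)$ satisfies exactly

$$W(t)=\Gamma(t)+\int_{t_i}^t y(r)^{-2}P_{t-r}W(r)^2\,dr,\tag{4}$$

where

$$\Gamma(t)=y(t)^2Z(t)-\int_{t_i}^t(y^2)'(r)P_{t-r}Z(r)\,dr=\epsilon\int_{t_i}^ty(r)^2P_{t-r}\zeta(r)\,dr.\tag{5}$$

The linear response is $\Gamma/y^2$. Its spatial spectrum is

$$S(k,t)=\epsilon^2|\hat\chi(k)|^2\int_0^{t-t_i}e^{-2k^2r}\Big(\frac{y(t-r)}{y(t)}\Big)^4dr.\tag{6}$$

The precursor of [1] then takes the following exact form.

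**Proposition.** *Consider modes with $\hat\chi\ne0$. For every $k$ and every lag $\lambda>0$, the correlation coefficient of mode $k$ between times $t$ and $t+\lambda$ increases strictly for $t_i<t<t_c-\lambda$. If $|k'|>|k|$, the ratio $S(k',t)/S(k,t)$ decreases strictly for $t_i<t<t_c$.*

*Proof.* Airy's equation gives $(y^2U')'=y^2$, so $U'=y^{-2}\int_{-\infty}^ty^2>0$. Hence $y(t-r)/y(t)=\exp\int_{t-r}^tU$ increases with $t$.

By (5), the correlation coefficient is $[I_k(t)/I_k(t+\lambda)]^{1/2}$, where $I_k(t)=\int_{t_i}^te^{2k^2r}y^4dr$. The ratio $I_k/I_k'$ is the integral in (6), which increases strictly with $t$. So $\ln I_k$ is strictly concave, which proves the first claim.

Up to a constant factor, $S(k',t)/S(k,t)$ is the mean of the decreasing function $e^{-2(k'^2-k^2)r}$ under the density proportional to $e^{-2k^2r}y(t-r)^4$ on $[0,t-t_i]$. For $t'>t$ the support is longer, and $y(t'-r)/y(t-r)$ increases strictly with $r$. The density therefore moves to larger $r$, and the mean decreases. ∎

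The mode $k=0$ is the scalar problem of [1]. The turnover found there near $1.5\,t_0$ concerns the width of an unnormalized covariance. The normalized correlation has no turnover before $t_c$.

### B. What can be forecast

Our first result links the linear response to the nonlinear jump. It holds path by path, so it does not depend on the statistics of the noise.

**Theorem 1.** *There are $\eta_0$ and $C$, depending only on $d$ and $t_i$, with the following property. Let $Z$ be continuous, with $|Z|\le\eta\le\eta_0$ for $t_i\le t\le t_c+1$, and put $g=\Gamma(t_c)$. Then*

$$|T-(t_c-\max g)|\le C\eta^{3/2},\qquad g\ge\max g-C\eta^{3/2}\ \text{ on }\Sigma.\tag{7}$$

Taking $Z$ independent of $x$ gives the scalar normal form of [1] as a special case.

Now fix a time $s\in(t_i,t_c)$ at which a warning is issued, and define

$$G_s=\int_{t_i}^sy(r)^2P_{t_c-r}\zeta(r)\,dr,\qquad G=G_{t_c}=g/\epsilon.\tag{8}$$

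Let $\sigma^2$ be the variance of $G(x)$, and $\rho\sigma^2$ that of $G_s(x)$. For white noise on a line, up to corrections $O(e^{-bL^2})$,

$$\sigma^2=\int_{t_i}^{t_c}\frac{y(r)^4\,dr}{\sqrt{8\pi(t_c-r)}},\qquad \rho=\frac1{\sigma^2}\int_{t_i}^{s}\frac{y(r)^4\,dr}{\sqrt{8\pi(t_c-r)}}.\tag{9}$$

As in Molchan's error diagram [11], we weigh the size of an alarm against its chance of success. An *alarm of size $N$* is a union of at most $N$ cells, chosen with full knowledge of the model and of the noise up to time $s$. The *snapshot alarm* uses much less. It smooths the present state into $P_{t_c-s}u(s)$ and keeps the $N$ cells where the supremum of this function is largest.

**Theorem 2.** *Let $L\to\infty$, with $\epsilon>0$ depending on $L$.*

*(i) Suppose $\epsilon^2\ln V\to0$. Then $(t_c-T)/(\epsilon\sigma\sqrt{2\ln V})\to1$ in probability. For each $\gamma>0$, the snapshot alarm of size $N\ge V^{1-\rho+\gamma}$ contains $\Sigma$ with probability tending to one. Every alarm of size $N\le V^{1-\rho-\gamma}$ misses $\Sigma$ with probability tending to one.*

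*(ii) Suppose $\epsilon^2(\ln V)^5\to0$ and, for some real $z$,*

$$\ln N=(1-\rho)\ln V+(z+o(1))\sqrt{2\rho(1-\rho)\ln V}.\tag{10}$$

*Then the snapshot alarm contains $\Sigma$ with probability tending to $\Phi(z)$, the standard normal distribution function. No alarm of size $N$ meets $\Sigma$ with probability above $\Phi(z)+o(1)$.*

*(iii) If $\epsilon^2\ln V\to\infty$, then $T\to t_i$ in probability.*

## II. Dynamical saddle-node up to the blow-up

We prove Theorem 1. In this section $\eta$ is small, and constants depend only on $d$ and $t_i$.

### A. Three time ranges for small noise

The first range ends at $t_1=t_c-\sqrt\eta$. On $[t_i,t_c]$ we have $b\tau\le y\le C\tau$ and $|(y^2)'|\le C\tau$, so $\|\Gamma\|\le C_0\eta$. As long as $\|W\|\le2C_0\eta$, the integral in (4) is at most $C\eta^2/\tau$. This is less than $C_0\eta$ for $t\le t_1$. By continuity, $T>t_1$ and

$$\|W(t)-\Gamma(t)\|\le C\eta^2/\tau\qquad(t\le t_1).\tag{11}$$

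The heat flow satisfies $\|\nabla^2P_\theta F\|\le C\|F\|/\theta$ uniformly in $L$. In particular,

$$\|(P_{t_c-r}-P_{t-r})Z(r)\|\le C\eta\min\Big(1,\frac{\tau}{t-r}\Big)\le \frac{C\eta\tau}{t_c-r}.$$

In (5), the factor $(y^2)'$ cancels the denominator $t_c-r$ in both estimates. Hence $g$ is $C^2$, and

$$\|g\|+\|\nabla^2g\|\le C\eta,\qquad\|\Gamma(t)-g\|\le C\eta\tau.\tag{12}$$

At $t_1$ this gives $W=g+O(\eta^{3/2})$, and so $v=U+W/y^2-Z=\eta^{-1/2}+g/\eta+O(\eta^{1/2})$. Inverting,

$$1/v(x,t_1)=\sqrt\eta-g(x)+O(\eta^{3/2}).\tag{13}$$

The second range starts at $t_1$. Since $(v+Z)^2+t>0$ from then on, $v$ stays above $1/(2\sqrt\eta)$. Up to time $\min(T,t_c+1)$ we therefore have

$$(1-C\eta)v^2\le\partial_tv-\Delta v\le(1+C\eta)v^2.\tag{14}$$

We bound $T$ from above by Kaplan's method [12]. Take $t_1<t'<\min(T,t_c+1)$ and a maximizer $x_0$ of $g$. By Jensen's inequality, $h(t)=P_{t'-t}v(t)(x_0)$ satisfies $h'\ge(1-C\eta)h^2$. Integrating, and using Jensen's inequality again with (12) and (13), we get

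$$(1-C\eta)(t'-t_1)\le\frac1{h(t_1)}\le P_{t'-t_1}\frac1{v(t_1)}(x_0)\le\sqrt\eta-\max g+C\eta(t'-t_1)+C\eta^{3/2}.$$

It follows that $T\le t_c-\max g+C\eta^{3/2}$.

For the opposite bound, put $f=\max g-g\ge0$. A nonnegative function satisfies $|\nabla f|^2\le2\|\nabla^2f\|f$, so $|\nabla f|^2\le C\eta f$. Define

$$\phi=f+(1+C_1\eta)(t_2-t),\qquad t_2=t_c-\max g-C_2\eta^{3/2}.$$

For $t<t_2$,

$$(\partial_t-\Delta)\frac1\phi=\Big(1+C_1\eta+\Delta f-\frac{2|\nabla f|^2}{\phi}\Big)\frac1{\phi^2}.$$

For large $C_1$, the function $1/\phi$ is thus a supersolution of the upper inequality in (14). For large $C_2$, (13) gives $v\le1/\phi$ at $t_1$. By comparison, $T\ge t_2$ and

$$v(x,t)\le\frac1{f(x)+t_2-t}\qquad(t_1\le t<t_2).\tag{15}$$

This proves the first half of (7).

The third range runs from $t_3=t_2-\eta^{3/2}$ to $T$, and lasts between $\eta^{3/2}$ and $C\eta^{3/2}$. The bound (15) expires inside it, so locating $\Sigma$ needs a further argument.

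### B. Location of the hypocentres

We first show that, for a constant $K$,

$$\|v(t)\|\le K/(T-t)\qquad(t_1\le t<T).\tag{16}$$

We use the rescaling argument of [13] and Quittner's theorem [14]. That theorem states that $\partial_tv=\Delta v+v^p$ has no positive classical solution on $\mathbb R^d\times\mathbb R$ when $p>1$ and $p(d-2)<d+2$. For $p=2$ this covers $d\le5$.

Suppose that (16) fails for every $K$ and $\eta_0$. Then there are solutions with $\eta_n\to0$, and times $T'<T$, for which the maximum of $(T'-t)\|v(t)\|$ on $[t_1,T']$ is at least $n$. Let it be attained at $t^{(n)}$, and put $M=\|v(t^{(n)})\|=v(x^{(n)},t^{(n)})$.

By (15), $(T-t)\|v(t)\|\le C$ for $t\le t_3$. So $t^{(n)}>t_3$ for large $n$, and $t^{(n)}-t_1\ge T'-t^{(n)}\ge n/M$. Maximality then gives $\|v(t)\|\le2M$ for $|t-t^{(n)}|\le n/(2M)$.

Consider the functions $M^{-1}v(x^{(n)}+x/\sqrt M,\ t^{(n)}+t/M)$, extended periodically to $\mathbb R^d$. They lie between $0$ and $2$ for $|t|\le n/2$, equal $1$ at the origin, and satisfy (14). By interior parabolic estimates, a subsequence converges to a bounded nonnegative solution of $\partial_tv=\Delta v+v^2$ on $\mathbb R^d\times\mathbb R$. The limit is nonzero, hence positive, contradicting Quittner's theorem. This proves (16).

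Next we need a local criterion for boundedness, of the kind introduced in [15]. We derive it here because the constants must not depend on $L$. Fix $x$, and let $h(t)=P_{T-t}v(t)(x)$, which is nondecreasing.

Take $t\ge t_4=(t_3+T)/2$, and put $\theta=T-t$ and $t'=t-\theta\ge t_3$. By (14) and (16), $\partial_tv-\Delta v\le2Kv/(T-t)$, so

$$v(t)\le4^KP_\theta v(t').\tag{17}$$

Nelson's inequality [16] states that $\|E[F(X')|X]\|_2\le\|F(X')\|_{3/2}$ for standard Gaussian vectors with cross-covariance $2^{-1/2}$ times the identity. In terms of the heat flow, it reads $P_\theta[(P_\theta F)^2]\le(P_{2\theta}F^{3/2})^{4/3}$ for $F\ge0$. Combining it with (16) and (17),

$$h'(t)\le2P_\theta[v(t)^2](x)\le C\big(P_{2\theta}[v(t')^{3/2}](x)\big)^{4/3}\le C\theta^{-2/3}h(t')^{4/3}\le C\theta^{-2/3}h(t)^{4/3}.$$

Therefore $h(t)^{-1/3}\ge h(t_4)^{-1/3}-C(T-t_4)^{1/3}$. Also $h(t_4)\le4^Kh(t_3)$, by (17). So there is a constant $\delta_0>0$ such that

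$$(T-t_3)h(t_3)\le\delta_0\quad\Longrightarrow\quad h\le Ch(t_3)\ \text{ on }[t_3,T).$$

The heat kernel at time $\theta$ is at most $2^{d/2}$ times the kernel at time $2\theta$. Hence (17) also gives $v(x,t)\le Ch(t')$. Under the same condition, then, $v(x,t)\le C/(T-t_3)$ on $[t_4,T)$.

It remains to check this condition when $f(x)>B\eta^{3/2}$, with $B$ a large constant. The function $\sqrt f$ has Lipschitz constant $C\sqrt\eta$. So $f\ge B\eta^{3/2}/4$ within distance $b\sqrt B\,\eta^{1/4}$ of $x$. By (15), $v(t_3)\le4/(B\eta^{3/2})$ in this ball, and $v(t_3)\le\eta^{-3/2}$ everywhere. Chebyshev's inequality bounds the mass of the heat kernel outside the ball by $C(T-t_3)/(B\sqrt\eta)\le C/B$.

Thus $(T-t_3)h(t_3)\le C/B\le\delta_0$. The solution is uniformly bounded on the open set $\{f>B\eta^{3/2}\}$, which therefore contains no hypocentre. This completes the proof of Theorem 1. ∎

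## III. Precursors of the hypocentre

Put $m=\sigma\sqrt{2\ln V}$ and $\omega(x)=\min(|x|^2,1)$, where $|x|$ is the distance to the origin on the torus. "With high probability" means with probability tending to one as $L\to\infty$. Constants may now also depend on $s$ and $\chi$.

### A. The highest peak of the linear response

Let $c_s$ and $c$ be the covariance functions of $G_s$ and $G$. Then $c_s=\int_{t_i}^sy(r)^4\kappa_{t_c-r}\,dr$, where $\kappa_\theta$ is the spatial covariance of $P_\theta\zeta$. For both kinds of noise, $|\nabla^j\kappa_\theta|\le C\theta^{-(1+j)/2}e^{-b|x|^2}$. Since $y^4=O(\tau^4)$, we have for large $L$

$$|\nabla^jc_s|+|\nabla^jc|\le Ce^{-b|x|^2}\quad(j\le6),\qquad\sigma^2-c(x)\ge b\,\omega(x).\tag{18}$$

The last bound holds on $\mathbb R^d$ because the spectral density is positive near $k=0$. Periodization changes $c$ by only $O(e^{-bL^2})$ in $C^2$. Likewise $\nabla^2c(0)\le-b$ as a quadratic form.

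We use the inequalities of Dudley, Borell–TIS and Slepian [17]. By Dudley's bound, the suprema over one cell of $G$, $G_s$ and their first two derivatives have bounded means. So does the supremum of $|Z|/\epsilon$ over one cell and $t\le t_c+1$, by the usual Hölder estimates for the stochastic heat equation. By Borell–TIS and a union bound, all these suprema are at most $Cm$ on the whole torus, with high probability. We may therefore take $\eta=C\epsilon m$ in Theorem 1.

Let $F$ be $G$, $G_s$ or $G-G_s$, with variance $\sigma_F^2$. Applying Borell–TIS on subcubes of side about $1/\beta$ gives

$$\Pr\Big(\sup_{\rm cell}F\ge\beta\Big)\le C\beta^de^{-\beta^2/2\sigma_F^2}\qquad(\beta\ge1).\tag{19}$$

Moreover,

$$\max G-m\to0\quad\text{in probability}.\tag{20}$$

The upper bound in (20) follows from (19). For the lower bound, take about $V/(\ln V)^d$ points at mutual distance at least $\ln V$. Their correlations are at most $Ce^{-b(\ln V)^2}$. Slepian's inequality compares them with equicorrelated variables, whose maximum is $m+o(1)$ in probability.

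We need to know how high the eventual peak of $G$ stood at time $s$. For independent Gaussian pairs, this is the classical problem of the concomitant of a maximum [18]. Here the fields are continuous and have different covariance shapes.

**Lemma.** *For large $L$, the maximizer $x_*$ of $G$ is almost surely unique, and the following hold.*

*(a) With probability at least $1-C\delta m-o(1)$, one has $G(x_*)-G(x)\ge b\delta\,\omega(x-x_*)$ for all $x$. Here $\delta>0$ may depend on $L$.*

*(b) With high probability, $G(x_*)-G(x)\ge bm\,\omega(x-x_*)$ whenever $|x-x_*|\le m$.*

*(c) The variable $(G_s(x_*)-\rho m)/(\sigma\sqrt{\rho(1-\rho)})$ tends in law to a standard normal variable.*

*(d) For $0<\gamma<1$, with high probability, $|G_s-\rho m|\le\gamma m$ wherever $G\ge(1-\gamma^2/8)m$.*

*Proof of (a).* We condition as in the anti-concentration argument of [19]. On a finite grid $\{x_j\}$, write

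$$G=X_j\,c(\cdot-x_j)+R_j,\qquad X_j=G(x_j)/\sigma^2,$$

so that $R_j$ is independent of $X_j$. Let $\Theta_j$ be the maximum of $R_j(x)/(\sigma^2-c(x-x_j))$ over the other grid points. Then

$$\min_{x\ne x_j}\frac{G(x_j)-G(x)}{\sigma^2-c(x-x_j)}=X_j-\Theta_j,$$

and $x_j$ is the grid maximizer exactly when this margin is positive.

For $B\ge1$, the Gaussian hazard rate of $X_j$ is at most $CB$ below the level $B/\sigma^2$. Conditioning on $R_j$ gives

$$\Pr\big(0<X_j-\Theta_j\le\delta,\ G(x_j)\le B\big)\le C\delta B\Pr(X_j>\Theta_j).$$

The probabilities on the right sum to one over $j$. Now take nested grids with mesh tending to zero. By Fatou's lemma, the margin exceeds $\delta$ on infinitely many of them, with probability at least $1-C\delta B-\Pr(\max G>B)$. A limit point of the corresponding maximizers satisfies the inequality in (a), by (18).

Taking $B=2m$ proves (a). Letting $\delta\to0$ and then $B\to\infty$ proves uniqueness.

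*Proof of (b).* From now on the grid has mesh $\ell=1/\lceil m^2\rceil$. Let $Q_j$ be the cube of side $\ell$ centred at $x_j$, and let $J$ be the index with $x_*\in Q_J$.

The field $H=G_s-\rho G$ has variance $\sigma^2\rho(1-\rho)$, and $H(x)$ is uncorrelated with $G(x)$. So the variable

$$D_j=|H(x_j)|+\sup_{|x-x_j|\le m+1}\big(|R_j|+|\nabla^2R_j|\big)$$

is independent of $G(x_j)$. Borell–TIS gives $\Pr(D_j>m^{3/4})\le e^{-bm^{3/2}}$, while $\Pr(G(x_j)>m-1)\le e^{Cm}/V$. There are $V\ell^{-d}$ grid points, so with high probability these two events never occur together. By (20) and the gradient bound, $G(x_J)>m-1$ with high probability, and hence $D_J\le m^{3/4}$.

In a small fixed ball around $x_J$, it follows that $\nabla^2G=X_J\nabla^2c(\cdot-x_J)+\nabla^2R_J\le-bm$. Since $\nabla G(x_*)=0$, this proves (b) inside the ball. Outside it, up to distance $m+1$, (18) gives $G(x_J)-G(x)\ge bX_J-m^{3/4}\ge bm$, after reducing $b$.

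*Proof of (c).* Write

$$G=G^{(j)}+H(x_j)\,\psi(\cdot-x_j),\qquad\psi=\frac{c_s-\rho c}{\sigma^2\rho(1-\rho)},$$

so that $G^{(j)}$ is independent of $H(x_j)$. The function $\psi$ obeys the upper bounds in (18), and $\psi(0)=0$, $\nabla\psi(0)=0$.

We claim that, with high probability, all maximizers of $\tilde G=G+\alpha\psi(\cdot-x_J)$ lie in $Q_J$, simultaneously for all $|\alpha|\le2m^{3/4}$. Put $r=|x-x_*|$. If $r>m$, part (a) with $\delta=m^{-2}$ gives

$$\tilde G(x_*)-\tilde G(x)\ge bm^{-2}-Cm^{3/4}\big(\ell^2+e^{-bm^2}\big)>0.$$

If $r\le m$, part (b) and Taylor's formula give

$$\tilde G(x_*)-\tilde G(x)\ge(bm-Cm^{3/4})\min(r^2,1)-Cm^{3/4}\ell\min(r,1).$$

This is positive for $r>C'm^{-1/4}\ell$. By stationarity, $x_*$ is uniform on the torus. With high probability it is therefore farther than $C'm^{-1/4}\ell$ from the boundary of $Q_J$, which proves the claim.

Let $E_j$ be the event that all maximizers of $G^{(j)}+\alpha\psi(\cdot-x_j)$ lie in $Q_j$ for every $|\alpha|\le m^{3/4}$. It is independent of $H(x_j)$. The claim and the bound $|H(x_J)|\le m^{3/4}$ show that $E_J$ holds with high probability, so $\sum_j\Pr(E_j)\ge1-o(1)$. Conversely, $E_j$ and $|H(x_j)|\le m^{3/4}$ together imply $J=j$. For any Borel set $\mathcal B$, therefore,

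$$\Pr(H(x_J)\in\mathcal B)\ge\sum_j\Pr(E_j)\,\Pr\big(H(0)\in\mathcal B,\ |H(0)|\le m^{3/4}\big)\ge\Pr(H(0)\in\mathcal B)-o(1).$$

The same bound for the complement of $\mathcal B$ shows that $H(x_J)$ has asymptotically the law of $H(0)$. Finally, $G_s(x_*)=\rho m+H(x_J)+o(1)$ in probability, by (20) and the gradient bound.

*Proof of (d).* By independence, the probability that $G(x_j)>(1-\gamma^2/4)m$ and $|H(x_j)|>\gamma m/2$ is at most

$$2V^{-(1-\gamma^2/4)^2-\gamma^2}\le2V^{-1-\gamma^2/2}.$$

With high probability this happens at no grid point. The gradient bound and (20) then give (d). ∎

### B. The best possible alarm

We prove parts (i) and (ii) of Theorem 2. In both, $\eta=C\epsilon m\to0$. The statement on $T$ follows from (7) and (20).

The snapshot alarm $\hat A$ is unchanged if the cells are ranked by

$$\hat G=\epsilon^{-1}y(s)^2P_{t_c-s}\big(u(s)-U(s)\big).$$

By (11), $\|\hat G-G_s\|\le C\epsilon m^2$. By (7), every hypocentre satisfies

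$$G(x)\ge G(x_*)-C\epsilon^{1/2}m^{3/2}.\tag{21}$$

So there is a deterministic tolerance $q$ such that, with high probability, $\|\hat G-G_s\|\le q$ and $G\ge m-q$ on $\Sigma$. We can take $q=o(m)$ in case (i), and $q=o(1)$ in case (ii).

Let $\beta$ be a level with $\beta/m$ bounded away from $0$ and $1$. Suppose a hypocentre has $G_s\ge\beta$ but lies outside $\hat A$. Then at least $N$ cells have $\sup G_s\ge\beta-2q$. Markov's inequality and (19) give

$$\Pr(\Sigma\not\subset\hat A)\le\Pr\big(\min_\Sigma G_s<\beta\big)+Cm^d\,\frac VN\exp\Big(-\frac{(\beta-2q)^2}{2\rho\sigma^2}\Big)+o(1).\tag{22}$$

Now let $A$ be any alarm of size $N$. If it contains a hypocentre with $G_s\le\beta$, then $G-G_s\ge m-\beta-q$ somewhere in $A$. The field $G-G_s$ depends only on the noise after time $s$, so it is independent of $A$. Hence

$$\Pr(\Sigma\cap A\ne\emptyset)\le\Pr\big(\max_\Sigma G_s>\beta\big)+Cm^dN\exp\Big(-\frac{(m-\beta-q)^2}{2(1-\rho)\sigma^2}\Big)+o(1).\tag{23}$$

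In case (i), part (d) of the Lemma gives $G_s=\rho m+o(m)$ uniformly on $\Sigma$, in probability. Take $\beta=(\rho-\delta)m$ in (22) and $\beta=(\rho+\delta)m$ in (23), with $\delta>0$ fixed. The first terms tend to zero. The second terms are, respectively,

$$N^{-1}V^{1-(\rho-\delta)^2/\rho+o(1)}\qquad\text{and}\qquad NV^{-(1-\rho-\delta)^2/(1-\rho)+o(1)}.$$

For $\delta$ small compared with $\gamma$, each tends to zero under the corresponding hypothesis on $N$. This proves (i).

In case (ii), $\epsilon m^5\to0$, so the error in (21) is $o(1/m)$. Choose $\delta=o(1/m)$ much larger than this error. Part (a) of the Lemma puts $\Sigma$ within distance $1$ of $x_*$, and part (b) reduces this distance to $o(1/m)$. Since $\|\nabla G_s\|\le Cm$, we get $G_s=G_s(x_*)+o(1)$ on $\Sigma$.

Take $\beta=\rho m-z'\sigma\sqrt{\rho(1-\rho)}$. By part (c), the first term of (22) tends to $1-\Phi(z')$, and that of (23) tends to $\Phi(z')$. The two exponents

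$$\ln V-\frac{(\beta-2q)^2}{2\rho\sigma^2}\qquad\text{and}\qquad\frac{(m-\beta-q)^2}{2(1-\rho)\sigma^2}$$

both equal $(1-\rho)\ln V+(z'+o(1))\sqrt{2\rho(1-\rho)\ln V}$. By (10), the second term of (22) tends to zero if $z'<z$, and that of (23) if $z'>z$. Letting $z'\to z$ from each side proves (ii).

### C. Faults too large for a precursor

To prove (iii), fix $0<\theta\le1$ and $t'=t_i+3\theta$. Put

$$Y_t=P_{t'-t}Z(t)=\epsilon\int_{t_i}^tP_{t'-r}\zeta(r)\,dr,$$

and let $x_0$ maximize $Y_{t_i+\theta}$. The Slepian argument used for (20) gives $Y_{t_i+\theta}(x_0)\ge2B$ with high probability, where $B=b\epsilon\sqrt{\ln V}\to\infty$ and $b$ depends on $\theta$. The later increments of the martingale $Y_t(x_0)$ are independent of the choice of $x_0$. By Doob's inequality they are of order $\epsilon=o(B)$. So $Y_t(x_0)\ge B$ on $[t_i+\theta,t_i+2\theta]$, with high probability.

Suppose on this event that $T>t'$, and let $h(t)=P_{t'-t}v(t)(x_0)$. Jensen's inequality gives $h'\ge(h+Y_t(x_0))^2+t$, and in particular $h\ge-C$. On the above interval, for large $B$, it follows that $(h+B)'\ge\frac12(h+B)^2$. This forces $h$ to diverge within a time $2/(B-C)<\theta$, a contradiction. So $T\le t_i+3\theta$ with high probability, which completes the proof of Theorem 2. ∎

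These results have a simple interpretation. Noise acting at time $r$ shifts the local jump time with weight $y(r)^2$, and this weight vanishes at $t_c$. The outcome is therefore largely settled while the fluctuations are still small. For white noise on a line, (9) shows that the unsettled fraction $1-\rho$ of the variance vanishes like $(t_c-s)^{9/2}$. The amplitude of the fluctuations, which [1] found of no use for announcing the time of the jump, thus gives an optimal forecast of its place.

The most advanced point at time $s$ is nevertheless not the one that breaks. It stands at height about $\sqrt\rho\,m$ in the field $G_s$, whereas the hypocentre stands at about $\rho m$. The latter is one of some $V^{1-\rho}$ less advanced candidates, among which the remaining noise decides.

We have assumed that the lead time $t_c-s$ is known. We have not treated the crossover where $\epsilon^2\ln V$ stays of order one, the saturation that follows the jump, or the long-range elastic coupling of real faults.
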